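# A LOWER LIMIT ON THE WIMP MASS IN THE NMSSM WITH A RAISED HIGGS MASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine the Higgs data with the LZ limits in the region of the NMSSM where the singlet coupling supplies a sizeable part of the Higgs mass. An optimal inequality limits how much the extra scalars can interfere in dark matter scattering. It leads to an analytic exclusion of singlino-dominated WIMPs between 20 and 300 GeV, with no scan and no assumption about how the dark matter was produced.

## 1. Introduction. Does the NMSSM keep the WIMP light?

The combined fit reviewed by Kazakov [1] has two outcomes:

- In the CMSSM with $m_0<1.5$ TeV, the WIMP is heavier than 230 GeV and the gluino is heavier than 1370 GeV.
- The NMSSM at low $\tan\beta$ escapes these limits. It reaches a 125 GeV Higgs mass with lighter superpartners and favours a WIMP near 100 GeV.

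A later fit allowed NMSSM masses from 30 GeV upwards [2]. Here we improve the second outcome by giving this region a mass limit of its own. The CMSSM limits are not revisited.

The difficulty is that spin-independent scattering has blind spots [3], which singlet exchange can move [4]. The closest earlier result is that of Badziak, Olechowski and Szczerbiak [5]. They obtained a limit of about 300 GeV, outside the $Z$ resonance, for a thermal relic when the Higgs boson is the only light scalar. They also showed that singlet states relax this limit, for example through resonant annihilation. Later studies rely on scans with a relic density constraint [6,7].

Our limit uses no relic density calculation, so resonances, coannihilation and non-thermal production cannot evade it. It includes all three CP-even scalars and all five neutralinos. We work at tree level with the leading top-stop correction. The assumptions are listed in Table 1, and the results are Theorems 1 and 2.

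## 2. The model

We take the CP-conserving NMSSM [8] with $W\supset\lambda SH_uH_d+\kappa S^3/3$, $v=174$ GeV and $\mu=\lambda v_S$. We allow both signs of the gaugino masses and of the trilinear terms, so we may choose $\lambda,\mu>0$. Write

$$s=\sin2\beta,\quad c=|\cos2\beta|,\quad \rho=\lambda v,\quad X=\rho s,\quad \eta=\rho/\mu,\quad m_S=2\kappa v_S,\quad \Lambda=A_\lambda+m_S .$$

Use the basis $(h,H,S)$, with $h$ along the doublet vacuum value and $H$ along increasing $\beta$. The CP-even mass matrix $\mathcal M$ is positive and has entries

$$
\begin{aligned}
M_{hh}^2&=M_Z^2c^2+X^2+\delta, & M_{hH}^2&=-(\rho^2-M_Z^2)sc+\delta\cot\beta,\\
M_{HH}^2&=M_A^2-(\rho^2-M_Z^2)s^2+\delta\cot^2\beta, & M_A^2&=\mu(2\Lambda-m_S)/s,\\
M_{hS}^2&=\rho(2\mu-s\Lambda), & M_{HS}^2&=\rho c\Lambda .
\end{aligned}\tag{1}
$$

Here $\delta\ge0$ is the top-stop correction, represented by an $|H_u|^4$ term. Adding one third of the non-negative CP-odd singlet entry to $M_{SS}^2$ eliminates $A_\kappa$ and gives

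$$M_{SS}^2\le m_S^2+\frac{\rho^2s\,(2\Lambda-m_S)}{3\mu}.\tag{2}$$

The part of the Higgs mass that the MSSM terms fail to supply is $\Delta$, defined by

$$\Delta^2=m_h^2-M_Z^2c^2-\delta .$$

Thus $M_{hh}^2-m_h^2=X^2-\Delta^2$. We will assume $\Delta\ge65$ GeV, meaning that the MSSM terms alone give at most about 107 GeV.

## 3. What the Higgs mass implies for scalar exchange

Let $(1,\tau_H,\tau_S)$ be the eigenvector of the 125 GeV boson, and let $\mathcal M_\perp$ be the $(H,S)$ block of $\mathcal M$. Scattering is governed by the propagator at zero momentum, through the ratios

$$w_i=(\mathcal M^{-1})_{ih}/(\mathcal M^{-1})_{hh},\qquad i=H,S .$$

Both $\mathcal M_\perp\vec w$ and $(\mathcal M_\perp-m_h^2)\vec\tau$ equal $-(M_{hH}^2,M_{hS}^2)$. Together with the first row of the eigenvalue equation, this gives

$$\vec w=(1-m_h^2\mathcal M_\perp^{-1})\,\vec\tau,\qquad X^2-\Delta^2=\vec\tau^{\,T}(\mathcal M_\perp-m_h^2)\,\vec\tau .\tag{3}$$

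In particular, $m_h^2$ is the lowest eigenvalue of $\mathcal M$ exactly when $\mathcal M_\perp\ge m_h^2$.

**Lemma.** If the 125 GeV boson is the lightest CP-even scalar, then $X^2\ge\Delta^2$, $|\vec w|\le|\vec\tau|$ and

$$|\vec w|\le\frac{\sqrt{X^2-\Delta^2}}{2m_h}.\tag{4}$$

*Proof.* Diagonalize $\mathcal M_\perp$, with eigenvalues $\mu_i^2$, and put $R_i=m_h^2/\mu_i^2\le1$. By (3), $w_i=(1-R_i)\tau_i$, and hence

$$m_h^2w_i^2=R_i(1-R_i)\,(\mu_i^2-m_h^2)\,\tau_i^2 .$$

Use $R_i(1-R_i)\le1/4$ and sum over $i$. ∎

Equality holds for mixing with a single state at $\mu_i^2=2m_h^2$. The lemma extends the relation between the mixing angle and the Higgs mass shift used for a heavy singlet in [5]. Below we write $w=w_S$.

## 4. Direct dark matter search

Let $m$ be the signed mass of the lightest neutralino and $N$ its singlino component. Rotate its higgsino components to

$$a=N_d\sin\beta+N_u\cos\beta,\qquad b=N_d\cos\beta-N_u\sin\beta .$$

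The singlino couples only to $a$, and the gauginos only to $b$. Eliminating the gauginos introduces

$$\xi=M_Z^2\Big[\frac{s_W^2}{M_1-m}+\frac{c_W^2}{M_2-m}\Big],\qquad Z_G=b^2M_Z^2\Big[\frac{s_W^2}{(M_1-m)^2}+\frac{c_W^2}{(M_2-m)^2}\Big],$$

where $Z_G$ is the gaugino fraction. The remaining eigenvalue equations are

$$(\mu s-m-\xi)b+\mu ca=0,\qquad \mu cb-(\mu s+m)a=\rho N,\qquad (m_S-m)N=\rho a .$$

Put $z=(m+\xi)/\mu$ and $P=1-z^2-\xi(s-z)/\mu$. For some $T\ge0$, the first two equations give

$$a=T(s-z),\qquad b=-cT,\qquad \rho N=-\mu TP=\xi a-\mu T(1-z^2).\tag{5}$$

For $\xi=0$ these are the relations of [4,5]. The coupling to the $Z$ is

$$G_Z=N_d^2-N_u^2=-cT^2(1-z^2).$$

As in [3], the scalar couplings are derivatives of $m$:

$$
\begin{aligned}
G_h&=v\,\partial_vm=-2\rho aN-2\xi b^2,\\
G_H&=\partial_\beta m=2b(\xi a-\rho N)=2\mu G_Z,\\
G_S&=v\,\partial_{v_S}m=\eta\,[\,m(1-Z_G)-G_h-\xi b^2\,].
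\end{aligned}\tag{6}
$$

The last line is Euler's identity, since $m$ is homogeneous of degree one in $(v,v_S,M_1,M_2)$. Define $Q=G_h/2\eta$. Substituting (5) gives

$$Q=N^2X-L,\qquad L=-NT\,\big[\,m(1-sz)+\xi c^2(1+1/P)\,\big].\tag{7}$$

We neglect squark exchange. The nucleon couples to the direction $(1,r,0)$, where $r=(F_u\cot\beta-F_d\tan\beta)/(F_u+F_d)$. With $F_u=0.15$ and $F_d=0.13$ [6], one has $-c/s\le r\le0$ for $\tan\beta\ge1.5$. The cross sections are [5,6]

$$\sigma_{SI}=8.4\cdot10^{-48}\,{\rm cm}^2\,\Big(\frac{m_h^2\mathcal A}{\rm GeV}\Big)^2,\qquad \sigma^n_{SD}=3.1\cdot10^{-38}\,{\rm cm}^2\;G_Z^2,$$

with $\mathcal A=(G_h,G_H,G_S)\,\mathcal M^{-1}(1,r,0)^T$. The reduced mass has been set to the nucleon mass.

To eliminate $H$, define

$$\alpha=\frac{M_{HS}^2}{M_{HH}^2},\qquad \alpha_h=\frac{M_{hH}^2}{M_{HH}^2},\qquad K=M_{SS}^2-\alpha^2M_{HH}^2,\qquad \Sigma=\frac{G_S-\alpha G_H}{\eta}.$$

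Then $wK=\alpha M_{hH}^2-M_{hS}^2$. With $\nu=1-r(\alpha_h+\alpha w)$, block inversion gives exactly

$$\mathcal A=2\eta\,\nu\,(\mathcal M^{-1})_{hh}\Big[Q+\frac{w\Sigma}{2}-\frac{\alpha_hG_H}{2\eta}\Big]-\frac{r\alpha\eta\,\Sigma}{K}+\frac{rG_H}{M_{HH}^2}.\tag{8}$$

We will repeatedly use the elementary inequality

$$AX-B\sqrt{X^2-\Delta^2}\ \ge\ \Delta\sqrt{A^2-B^2}\qquad(A>B\ge0).\tag{9}$$

The mechanism is visible at leading order. Drop the gauginos and $H$, set $N^2=1$ and $\Sigma=m$, and demand $\mathcal A=0$. Then $X-|m|\sqrt{|G_Z|/c}\lesssim|wm|/2$, and (4) and (9) give

$$\frac1{m^2}\lesssim\frac1{(4m_h)^2}+\frac{|G_Z|}{\Delta^2\,|\cos2\beta|}.\tag{10}$$

The coupling $\lambda$ has dropped out. For $\Delta=65$ GeV, $\tan\beta=2$ and $|G_Z|=0.009$, the estimate is $|m|\gtrsim360$ GeV. The next section proves a limit with all the dropped terms restored.

## 5. Combined limit from all data

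| Input | Constraint |
|---|---|
| Higgs boson [9] | $m_h=125$ GeV, $\kappa_V^2\ge0.9$, i.e. $\lvert\vec\tau\rvert\le1/3$ |
| Higgs mass lift | $\Delta\ge65$ GeV |
| Couplings | $\lambda\le0.7$, $\tan\beta\ge1.5$ |
| Higgsino mass | $\lvert\mu\rvert\le2$ TeV |
| Gaugino masses | $\lvert M_1\rvert\ge430$ GeV, $\lvert M_2\rvert\ge800$ GeV |
| WIMP | $N^2\ge1/2$; it makes up the local dark matter |
| Spin-independent [10] | $\sigma_{SI}\le1.2\cdot10^{-47}$ cm², so $m_h^2\lvert\mathcal A\rvert\le1.2$ GeV |
| Spin-dependent [10] | $\sigma^n_{SD}\le2.5\cdot10^{-42}$ cm², so $\lvert G_Z\rvert\le0.009$ |

*Table 1: Assumptions and constraints.*

With gaugino mass unification, the gaugino row corresponds to a gluino above about 2.3 TeV.

The last two rows are ceilings above the nominal LZ curves for masses from 20 to 300 GeV. At 300 GeV the spin-independent limit is about $0.9\cdot10^{-47}$ cm² [10,11]. The neutron limit is roughly $1.7\cdot10^5$ times larger.

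**Theorem 1.** If the 125 GeV boson is the lightest CP-even scalar, no point with $|m|\le300$ GeV satisfies Table 1. Hence LZ excludes the range $20\le|m|\le300$ GeV under the other assumptions of the table.

*Proof.* Masses are in GeV, and $x_\pm=\max(\pm x,0)$. Suppose such a point exists. The lemma gives $X\ge65$, so

$$70.4\le\rho\le122,\qquad 0.532\le s\le\tfrac{12}{13},\qquad \tfrac5{13}\le c\le0.847,\qquad \eta\ge0.035 .$$

The gaugino masses give $|\xi|\le28$ and $Z_G\le0.14\,b^2$. Define

$$k^2=T^2|1-z^2|\le0.009/c,\qquad p=\mu T|1-z^2|=|\rho N-\xi a| .$$

Then $k\le0.153$.

**Step 1. The neutralino composition.** From $N^2\ge1/2$ we get $p\ge(\rho-28)/\sqrt2\ge0.42\rho$. Thus $\mu^2|1-z^2|=p^2/k^2>37000$.

The $bb$ entry of the squared neutralino matrix gives $m^2\le\mu^2+M_Z^2$, so $\mu^2(z^2-1)<26000$. Therefore $|z|<1$.

Put $t=|z|/\sqrt{1-z^2}=|m+\xi|k/p\le0.713\,\rho/p$. By (5),

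$$\sqrt{a^2+b^2}\le\zeta\equiv0.153\big(t+\sqrt{1+t^2}\big),\qquad p/\rho\ge\sqrt{1-1.14\zeta^2}-0.398\,\zeta .$$

Iterating these inequalities improves the lower bound on $p/\rho$:

$$0.42\to0.57\to0.71\to0.77\to0.78 .$$

The last value implies

$$N^2\ge0.86,\quad |a|\le0.35,\quad |z|\le0.675,\quad p\le132,\quad \mu\ge p/k\ge5.09\rho,\quad \eta\le0.197 .$$

Using $\rho\ge65/s$, it also gives $t^2\le0.377s^2/c$. Hence $|z|<s$ and $c(1+t^2)\le0.954$.

It follows that $a>0$, $N<0$, $P>0$, $|b|\le0.093$ and $0\le-G_H=2p|b|\le24.6$. Finally, $m_S=m-\rho a/|N|$ gives

$$|m_S|\le347,\qquad -0.83\le m_S/\mu\le0.754 .$$

**Step 2. The second doublet is heavy.** If $s\Lambda\le2\mu$, then (2) gives $M_{SS}^2-m_h^2\le359^2$. Since $\mathcal M\ge m_h^2$,

$$2-\frac{s\Lambda}{\mu}=\frac{M_{hS}^2}{\rho\mu}\le\frac{359\,s^2\sqrt{X^2-65^2}}{5.09\,X^2}\le0.47 .$$

So $s\Lambda\ge1.53\mu$ in every case. Equation (1) then yields

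$$\frac{\Lambda}{2\Lambda-m_S}\le0.648,\quad M_{HH}^2\ge0.987M_A^2\ge\frac{2.3\mu^2}{s^2},\quad 0<\alpha\le0.66\,\eta sc,\quad \alpha_h\ge-0.2\,\eta^2s^3c .\tag{11}$$

Consequently $|r|\alpha\le0.48\eta$, $\nu\ge0.96$ and $-\alpha_hG_H/2\eta\ge-0.2$. From (6),

$$-m_--G_h-0.3\ \le\ \Sigma\ \le\ m_+-G_h+8.4 .\tag{12}$$

We also have $(\mathcal M^{-1})_{hh}\ge0.9/m_h^2$ and $K\ge m_h^2$, and the last term of (8) is non-negative. The spin-independent limit therefore requires

$$E\equiv Q-\tfrac12|w\Sigma|-0.28\,\eta\,\Sigma_--0.2\ \le\ 0.70/\eta .\tag{13}$$

**Step 3. Bounds on $L$.** The $\xi$ term of (7) is positive only for $\xi>0$. In that case $c/P=c(1+t^2)\,p/(\rho|N|)\le1.10$, so the term is at most $28|b|(c+c/P)\le5.1$.

*Suppose $z<0$.* The $m$ term is positive only if $\xi<0$ and $m<28$. It is then below 4.7. So $L\le5.1$.

*Suppose $z\ge0$.* Then $a^2+b^2\le k^2$, so

$$N^2\ge0.973,\qquad a\le0.142,\qquad p\le126,\qquad G_h\le35.2,\qquad m\ge-28 .$$

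The $m$ term is at most $km_+q(z)$, where $q(z)=(1-sz)/\sqrt{1-z^2}$ decreases from 1 on $[0,s]$. We claim that

$$L\le0.153\,m_++5.1,\qquad L\le40.1,\qquad L\le(1.04\,m_++60)\,\eta\ \ \text{if }\eta\le0.1 .\tag{14}$$

The first bound is immediate. For the second there are two cases.

- If $z\ge0.3$, the $m$ term is at most $300\sqrt{0.009/c}\;q(0.3)$. This increases with $s$ on the allowed interval and is at most 34.8.
- If $z\le0.3$, write $m=\mu z-\xi$. The $\mu z$ part is at most $pz(1-sz)/(1-z^2)\le35$. The remaining part is at most 4.3, and is positive only when the $\xi$ term of (7) is negative.

For the third bound, $\eta\le0.1$ gives $1/P\le1.04/(1-z^2)$ and $z\le0.505s$, so $(1-z^2)^2\ge c^2$. Insert these, together with $|N|T=\eta N^2/P$ and $1-sz\le1-z^2$, into (7).

In both cases $Q>0$, and so $G_h>0$.

**Step 4. The contradiction.** *For $z\ge0$*, (12) gives $-64\le\Sigma\le309$. By (4) and (9),

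$$N^2X-\tfrac12|w\Sigma|\ \ge\ 0.973X-0.618\sqrt{X^2-65^2}\ \ge\ 48.8 .$$

First let $\Sigma\ge0$. By (14), $L+0.2+0.70/\eta$ is at most 47.3 for $\eta\ge0.1$. For $0.035\le\eta\le0.1$ it is at most $372\eta+0.2+0.70/\eta\le44.4$, by convexity.

If $\Sigma<0$, then $m<36$. The extra term in (13) is at most $18\eta$, and (14) shows that both totals remain valid with it included. So (13) fails.

*For $z<0$*, we have $Q\ge0.86X-5.1$ and $|\Sigma|\le301+2\eta Q$. Apply $|w|\le1/3$ to the part proportional to $Q$, and (4) to the rest:

$$E\ \ge\ 0.91(0.86X-5.1)-0.602\sqrt{X^2-65^2}-85\eta-0.2\ \ge\ 27.5-85\eta .$$

On $0.035\le\eta\le0.2$ one has $85\eta+0.70/\eta\le23$. So (13) fails again. ∎

These constraints cannot push the limit to 450 GeV. Take decoupled gauginos, $\tan\beta=2$ and, in GeV units,

$$\rho=120,\quad \mu=1100,\quad m_S=443.85,\quad \Lambda=2592.5,\quad M_{SS}^2=258^2,\quad \delta=8406 .$$

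Substitution gives $m=450$, $m_h=125$, $\Delta=65$, $\kappa_V^2=0.90$, $|G_Z|=0.0085$, $w=-0.246$ and $m_h^2\mathcal A\approx0.5$. This point satisfies Table 1.

## 6. A singlet below 125 GeV

A lighter scalar can interfere more strongly [4,5], and the lemma no longer applies. However, a very light singlet makes the electroweak vacuum lie above the origin of field space. This is the standard condition behind $A_\kappa^2\gtrsim9m_{S,\rm soft}^2$ [8]. We use it with the doublet terms retained.

Split the potential into homogeneous parts, $V=V_2+V_3+V_4$. At the vacuum $\phi=(v,0,v_S)$,

$$2V_2+3V_3+4V_4=0,\qquad 2V_2+6V_3+12V_4=2\phi^T\mathcal M\phi .$$

Thus $3V=V_4-\phi^T\mathcal M\phi$. Here $V_4=\kappa^2v_S^4+\rho^2v_S^2-\lambda\kappa v_S^2v^2s+v^2M_{hh}^2/4$. The condition $V\le0$ becomes

$$M_{SS}^2\ \ge\ \tfrac14m_S^2+\rho^2-\tfrac12X\eta\,m_S-2\eta M_{hS}^2-\tfrac34\eta^2M_{hh}^2 .\tag{15}$$

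**Theorem 2.** Suppose $\lambda v\sin2\beta\ge85$ GeV and the electroweak vacuum does not lie above the origin. Then Theorem 1 holds for any ordering of the scalar masses.

*Proof.* We may assume that $\mathcal M_\perp$ has an eigenvalue $\mu_1^2<m_h^2$. Steps 1 and 3 used only $X\ge65$ and remain valid. Now $\rho\ge92$, $\mu\ge468$, $\eta\ge0.046$ and $c^2\le0.515$. The assumption $\Delta\ge65$ gives $|M_{hH}^2|\le6800$ and $M_{hh}^2\le24100$.

**The heavy doublet.** The singlet row of the eigenvalue equation is

$$\Lambda(s-c\tau_H)=2\mu+(M_{SS}^2-m_h^2)\,\tau_S/\rho .$$

If $s\Lambda\le2\mu$, then $|M_{SS}^2-m_h^2|\le359^2$, so the right side is at least $\mu$. Hence $\Lambda\ge0.94\mu$ in every case. This gives $M_{HH}^2\ge1.3\mu^2$ and $0<\alpha\le0.077$.

It follows that

$$K=\mu_1^2\Big[1+\frac{\alpha^2M_{HH}^2}{M_{HH}^2-\mu_1^2}\Big]\le1.007\,m_h^2 .$$

With $R=m_h^2/K$, equation (3) reads $w=(1-R)\tau_S+R\alpha\tau_H$. Therefore

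$$|w|\le5610/K-0.328,\qquad |M_{hS}^2|\le6140-0.328K .\tag{16}$$

Write $s\Lambda=2\mu(1+d)$, so that $M_{hS}^2=-2\rho\mu d$. Then $|d|\le0.072$. Hence (11) and (12) hold again, and

$$\alpha^2M_{HH}^2\le1.014\,\rho^2c^2\,\big[1+d+0.324\,s\,(m_S)_+/\mu\big].$$

**The singlet mass.** Subtract this from (15) and use (16). The result is

$$0.871K\ \ge\ \tfrac14m_S^2-0.132X(m_S)_++X^2-3230 .$$

The right side increases with $X$. Setting $X=85$ gives

$$K\ge4430+0.285(m_S-22.6)^2\quad(m_S\ge0),\qquad K\ge4586+0.287\,m_S^2\quad(m_S<0).\tag{17}$$

Thus $|w|\le0.94$, $R\le3.53$, $|r|\alpha\le0.067$ and $\nu\ge0.93$. Condition (13) is replaced by

$$E'\equiv Q-\tfrac12|w\Sigma|-0.042R\,\Sigma_--0.2\ \le\ 0.72/\eta .\tag{18}$$

**The case $z\ge0$.** Here $N^2X\ge82.7$, while (14) gives $L+0.72/\eta\le0.153\,m_++18.5$.

If $\Sigma<0$, then $m<36$ and the two $\Sigma$ terms total at most 40. So (18) fails.

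If $\Sigma\ge0$, use $m_S\ge m-17.6$ in (17), together with

$$\max_x\frac{x+x_0}{A+Bx^2}=\frac{x_0+\sqrt{x_0^2+A/B}}{2A}.$$

This gives $(m_++8.4)/K\le0.0206$. By (16), $|w|\Sigma/2\le56.5-0.164\,m_+$. Since $56.5+18.5+0.2<82.7$, (18) fails.

**The case $z<0$.** Now $Q\ge68$. The two $\Sigma$ terms total at most $C|\Sigma|$, where $C=3462/K-0.164\le0.62$. We have $G_h\le0.394Q$, so the resulting lower bound on $E'$ increases with $Q$. We may therefore set $Q=68$.

For $0\le m<28$, (12) gives $C|\Sigma|\le23$.

For $m<0$ we have $|\Sigma|\le|m|+27.1$ and $K\ge4586+0.287m^2$. Then $C|\Sigma|\le46$. Indeed, after clearing the denominator and dropping a positive cubic term, this reduces to

$$14.47m^2-2710|m|+137400\ge0,$$

whose discriminant is negative.

Hence $E'\ge21.8$, whereas $0.72/\eta\le15.7$. So (18) fails. ∎

## 7. Conclusion

The NMSSM term that raises the Higgs mass also couples the singlino to nucleons, and mixing with the singlet cannot cancel the second effect without reducing the first. The outcome is as follows:

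- Under Table 1, a singlino-dominated WIMP between 20 and 300 GeV is excluded when the 125 GeV boson is the lightest CP-even scalar. This covers the 100 GeV mass favoured in [1] and extends beyond the 230 GeV limit found there for the CMSSM.
- The exclusion holds for any production mechanism, any singlet mass above that of the Higgs boson, and either sign of $\kappa$, $\mu$, $M_1$ and $M_2$.
- For $\lambda v\sin2\beta\ge85$ GeV it also covers a lighter singlet, provided the vacuum does not lie above the origin.
- The best limit obtainable from Table 1 lies between 300 and 450 GeV.

The theorems do not cover a small Higgs mass lift, a higgsino- or gaugino-dominated WIMP, or $|\mu|>2$ TeV. They use the nominal halo and nuclear inputs of LZ. Loop corrections beyond $\delta$ are omitted. These matter most for Theorem 2 at large $\mu$, where singlet mass terms of order $\lambda^2\mu^2/16\pi^2$ enter (15).

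## References

1. D.I. Kazakov, *SUSY phenomenology today*, arXiv:1306.6420.
2. C. Beskidt, W. de Boer, D.I. Kazakov, arXiv:1402.4650.
3. C. Cheung, L.J. Hall, D. Pinner, J.T. Ruderman, *JHEP* **05** (2013) 100, arXiv:1211.4873.
4. M. Badziak, M. Olechowski, P. Szczerbiak, arXiv:1512.02472.
5. M. Badziak, M. Olechowski, P. Szczerbiak, arXiv:1705.00227.
6. H. Zhou, J. Cao, J. Lian, D. Zhang, arXiv:2102.05309.
7. *Exploring the singlino-dominated thermal neutralino dark matter in the $Z_3$ invariant NMSSM*, arXiv:2408.03656.
8. U. Ellwanger, C. Hugonie, A.M. Teixeira, *Phys. Rept.* **496** (2010) 1.
9. ATLAS Collaboration, *Nature* **607** (2022) 52; CMS Collaboration, *Nature* **607** (2022) 60.
10. LZ Collaboration, *Phys. Rev. Lett.* **135** (2025) 011802, arXiv:2410.17036.
11. S.P. Martin, arXiv:2412.08958.
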